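# Planar subgraph isomorphism in linear time from Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein proved that the occurrences of a connected $w$-vertex pattern in an $n$-vertex planar graph can be counted in time $2^{O(w\log w)}n$, and listed in $O(w)$ further time each. We give a short, self-contained proof that uses no plane embedding, layering or tree decomposition. The algorithm removes vertices of small weighted degree one at a time and evaluates one recurrence in that order. Planarity enters only through Euler's bound on the number of edges. The same proof covers disconnected patterns and every class of graphs that excludes a topological minor.

## 1. Introduction

All graphs are simple. A *homomorphism* from $H$ to $G$ is a map $V(H)\to V(G)$ that sends edges to edges. An *isomorph* of $H$ is an injective homomorphism. It is *induced* if it also sends non-edges to non-edges.

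**Theorem.** *Let $G$ be a planar graph with $n$ vertices, and let $H$ be a graph with $w$ vertices. The isomorphs, or the induced isomorphs, of $H$ in $G$ can be counted in time $2^{O(w\log w)}n$. If there are $k$ of them, they can be listed in time $2^{O(w\log w)}n+O(wk)$. The algorithms are deterministic.*

For connected $H$ this is the main theorem of Eppstein [8]. Section 6 shows that the bounds also hold if one counts and lists subgraphs rather than maps.

### Previous proofs

The simplest proof I know still follows Eppstein's plan; see [4, §7.7] for a textbook account of the decision version. It has four stages:

1. Compute a plane embedding in linear time [11].
2. Cover $G$ by bands of breadth-first layers, following Baker [2].
3. Use contraction, triangulation and a dual spanning tree to obtain a tree decomposition of each band.
4. Run a dynamic program on each decomposition, and trace it back to list the solutions.

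Dorn [5] improved the dependence on $w$ to $2^{O(w)}$ by adding sphere-cut decompositions and an enumeration of the pattern's embeddings.

The theory of bounded expansion gives algorithms that need no embedding and run in linear time for fixed $H$ [7, 12, 16, 19, 20]. In particular, [12] lists disconnected patterns, which Eppstein had left open. Their stated bounds do not reach $2^{O(w\log w)}n$. The closest to our approach is that of Reidl and Sullivan [19], who count along a vertex order. Their bound has $w^2$ in the exponent, and their order comes from an algorithm of Dvořák [6] that uses a data structure for first-order queries.

For the decision problem, time $2^{O(w\log w)}n^{O(1)}$ is known on proper minor-closed classes (see [17]). Time $2^{O(w\log w)}n$ is known when a witness of bounded twin-width is supplied [3].

### What is new

We replace stages 1–3, including the planarity algorithm, by one greedy rule (Lemma 2). Dynamic programming becomes the single recurrence (2). Counting then follows by inclusion–exclusion, and listing by factoring out sunflowers. The only graph-theoretic fact assumed is this consequence of Euler's formula:

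> **(E)** If $G$ contains a subdivision of a graph $F$ with $m\ge1$ vertices, then $F$ has fewer than $3m$ edges.

To my knowledge, the greedy rule, its analysis and the listing argument are new. I also know of no earlier proof of these time bounds for classes that exclude a topological minor. I do not match Dorn's faster planar bound, and the constants are not optimized.

Several ideas are borrowed. Greedy vertex removal appears in [6, 15], and recurrences related to ours appear in [7, 19]. Lemma 1 is a standard argument; compare [10]. The identities in Section 4 are classical [13]. Circuits are used for enumeration in [1, 20]. Removing sunflowers gate by gate is Razborov's idea [18]; he discards the petals, whereas we keep them.

**Conventions.** We use the word RAM, with $G$ given by adjacency lists. We assume $w\ge2$ and write $w^{O(w)}$ for $2^{O(w\log w)}$. All numbers occupy $w^{O(1)}$ words, so this factor absorbs the cost of arithmetic. A vertex set is *connected* if it is nonempty and induces a connected subgraph.

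## 2. Ordering the vertices

**Lemma 1.** *Let $R$ be a set of $r\ge1$ vertices of $G$. Let $Y_1,\dots,Y_j$ be disjoint connected sets outside $R$ whose sets $X_1,\dots,X_j$ of neighbours in $R$ are distinct. Then $j\le36r$.*

*Proof.* Start with the edgeless graph $F$ on $R$. For each $i$ in turn, if $X_i$ is not a clique of $F$, add one missing edge inside $X_i$. That edge can be routed through $Y_i$, so $G$ contains a subdivision of $F$. By (E), fewer than $3r$ indices add an edge.

The remaining $X_i$ are distinct cliques of $F$. By (E), every nonempty subgraph of $F$ has a vertex of degree at most $5$, and such a vertex lies in at most $32$ of its cliques. Deleting these vertices one by one shows that $F$ has at most $32r+1$ cliques, including the empty one. ∎

**Lemma 2.** *In time $w^{O(w)}n$ we can number the vertices of $G$ as $1,\dots,n$ and compute, for each $t$, a list $\mathcal B(t)$ of subsets of $\{t+1,\dots,n\}$, such that:*

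- *(a) every vertex has at most $7$ larger neighbours;*
- *(b) $\mathcal B(t)$ has $w^{O(w)}$ members, each of size at most $7w$;*
- *(c) if $Y$ is connected, $|Y|\le w$ and $\max Y=t$, then the set of neighbours of $Y$ larger than $t$ belongs to $\mathcal B(t)$.*

Repeatedly removing a vertex of small degree would give (a). To get (b) and (c), we add to the degree a penalty for adjacent connected sets of removed vertices.

*Proof.* Put $\delta=1/(1100w^2)$ and $\varepsilon=\delta/1100$, so that $\varepsilon e^7\le\delta$.

We *kill* the vertices one at a time and number them in that order. At any moment, the *boundary* of a set of dead vertices is its set of live neighbours.

We maintain a collection of *records*, initially empty. A record $Y$ is a sequence of at most $w$ dead vertices, with repetitions allowed, that form a connected set. Its *weight* is $\operatorname{wt}(Y)=\varepsilon^{\operatorname{length}(Y)}$. The *load* of a live vertex is its number of live neighbours plus the total weight of the records on whose boundary it lies.

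The algorithm works in rounds. A round that starts with $r$ live vertices performs the following step $\lceil r/2\rceil$ times.

> Choose a live vertex $v$ of load at most $7$. Consider every set $S$ of records, including $S=\varnothing$, whose members all have $v$ on their boundary and have total length less than $w$. For each such $S$, create the record consisting of $v$ followed by the members of $S$, and call it a *child* of each member of $S$. Kill $v$, and let $\mathcal B(v)$ list the boundaries of the new records.

At the end of the round, among the records with a given boundary, keep only one shortest record.

**The lists are complete.** We claim that every connected set $Y$ of at most $w$ dead vertices is *represented* by a record with the same boundary and length at most $|Y|$. Equal boundaries stay equal, and discarding duplicates preserves the claim. So we need only check a set $Y$ at the step that kills its last vertex $v$.

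Just before that step, each component of $Y\setminus\{v\}$ has $v$ on its boundary and is represented. Let $S$ be the set of their representatives. The record created from $S$ represents $Y$. This proves (c).

**The weights stay small.** A vertex has at most $7$ live neighbours when it dies. This gives (a), and shows that the boundary of a record has at most $7w$ vertices. The records created when $v$ dies have total weight at most

$$
\varepsilon\prod_Y\bigl(1+\operatorname{wt}(Y)\bigr)\le\varepsilon e^7\le\delta, \tag{1}
$$

where $Y$ ranges over the records with $v$ on their boundary. Each record weighs at least $\varepsilon^w$, so at most $\varepsilon^{-w}=w^{O(w)}$ are created. This proves (b).

By the same estimate, the children that a record $Z$ acquires in one step weigh at most $\delta\operatorname{wt}(Z)$ in total. It acquires children only when a vertex of its boundary dies, hence in at most $7w$ steps. As $7w\delta\le\frac12$, all its children together weigh at most $\frac12\operatorname{wt}(Z)$.

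Every record containing a vertex $u$ either was created when $u$ died or descends from a record created then. Summing over the generations gives:

> **(∗)** The records containing any given vertex have total weight at most $2\delta$.

**A vertex of load at most $7$ always exists.** The preceding estimates apply to all steps made so far. Suppose the current round began with $r$ live vertices, and $m\ge r/2$ remain.

Take a maximal family of vertex-disjoint records among those present when the round began. Their boundaries were then distinct, so by Lemma 1 there are at most $36r$ of them. Their vertices, together with the vertices killed in this round, form a set of size at most $37wr\le74wm$ that meets every current record.

By (∗), the current records weigh at most $148\delta wm$ in total. By (E), the live degrees sum to less than $6m$. The loads therefore sum to at most

$$
6m+7w\cdot148\delta wm\le7m,
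$$

so some load is at most $7$.

**Running time.** Store the load and the list of adjacent records at each live vertex, and the larger neighbours at each dead vertex. Keep the vertices of load at most $7$ in a doubly linked list.

The chosen vertex $v$ is adjacent to at most $7\varepsilon^{-w}$ records. The family of sets $S$ has at most $\varepsilon^{-w}$ members and is closed under subsets, so backtracking generates it in time $w^{O(w)}$. A step thus costs $w^{O(w)}(1+\deg v)$.

By the weight bounds above, a round starts with at most $r\varepsilon^{-w}$ records and creates at most that many more. After giving the live vertices temporary consecutive names, radix sort finds the duplicate boundaries in time $w^{O(w)}r$. Since $r$ at least halves in each round, the total time is $w^{O(w)}n$. ∎

## 3. One recurrence

Number $V(G)$ as in Lemma 2. Introduce a variable $x_{a,t}$ for each $a\in V(H)$ and $t\in V(G)$, and let

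$$
P_H=\sum_{\varphi}\ \prod_{a\in V(H)}x_{a,\varphi(a)},
$$

where $\varphi$ ranges over all homomorphisms from $H$ to $G$. A *circuit* is a sequence of *gates*, each of which is $0$, a variable, or the sum or product of two earlier gates.

**Lemma 3.** *In time $w^{O(w)}n$ we can build a circuit for $P_H$. Each gate computes a sum of distinct monomials $\prod_{a\in A}x_{a,\varphi(a)}$, where $A\subseteq V(H)$ depends only on the gate.*

*Proof.* For $A\subseteq V(H)$, let $N(A)$ be its set of neighbours outside $A$. A *state* is a pair $(A,\beta)$, where $A$ is connected and $\beta:N(A)\to V(G)$.

If all values of $\beta$ exceed $t$, define

$$
P_t(A,\beta)=\sum_\varphi\ \prod_{a\in A}x_{a,\varphi(a)}.
$$

Here $\varphi$ ranges over the maps $A\to\{1,\dots,t\}$ such that $\varphi\cup\beta$ sends every edge with an end in $A$ to an edge of $G$. Then $P_0=0$, and $P_H$ is the product of $P_n(A,\varnothing)$ over the components $A$ of $H$.

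Classifying the maps by $I=\varphi^{-1}(t)$ gives

$$
P_t(A,\beta)=P_{t-1}(A,\beta)+\sum_I\ \prod_{a\in I}x_{a,t}\ \prod_C P_{t-1}(C,\beta_C). \tag{2}
$$

In this formula:

- $I$ ranges over the nonempty independent subsets of $A$ such that $t$ is adjacent to $\beta(b)$ for all $b\in N(I)\cap N(A)$;
- $C$ ranges over the components of $H[A\setminus I]$;
- $\beta_C$ is the map on $N(C)\subseteq I\cup N(A)$ that equals $t$ on $I$ and agrees with $\beta$ elsewhere.

Suppose the sum over $I$ is nonzero, and let $\varphi$ be a map that contributes to it. Then $\varphi(A)$ is connected, has at most $w$ vertices, and has maximum $t$. Every value of $\beta$ is a neighbour of $\varphi(A)$ larger than $t$. By Lemma 2(c), $\beta$ maps into a member of $\mathcal B(t)$. Hence at most

$$
2^w(7w)^w\,|\mathcal B(t)|=w^{O(w)}
$$

states need updating at time $t$.

For $t=1,\dots,n$, apply (2) once to each of these states, computing all new values before overwriting old ones. Adjacency tests take constant time by Lemma 2(a). The $w^{O(w)}n$ states that will be read or written can be listed in advance. One radix sort assigns each a memory cell, which holds the gate for its current value, initially $0$.

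Every sum in (2) combines disjoint sets of maps, and every product combines maps with disjoint domains. This gives the stated form of the gates. ∎

## 4. Counting

Write $\hom(H)$, $\operatorname{inj}(H)$ and $\operatorname{ind}(H)$ for the numbers of homomorphisms, isomorphs and induced isomorphs in $G$. Evaluating the circuit with all variables equal to $1$ gives $\hom(H)$ in time $w^{O(w)}n$. The same holds for every pattern with at most $w$ vertices.

Classifying homomorphisms by their fibres gives

$$
\hom(H)=\sum_\pi\operatorname{inj}(H/\pi).
$$

Here $\pi$ ranges over the partitions of $V(H)$ into independent sets, and $H/\pi$ identifies each part to one vertex. The partition into singletons contributes $\operatorname{inj}(H)$. There are at most $w^w$ quotients, and a quotient of a quotient is again a quotient. We can therefore solve for $\operatorname{inj}$ on all of them, in order of increasing size.

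Finally, inclusion–exclusion over the sets $D$ of non-edges of $H$ gives

$$
\operatorname{ind}(H)=\sum_D(-1)^{|D|}\operatorname{inj}(H+D).
$$

By (E), only the $w^{O(w)}$ sets with $|D|<3w$ contribute. This proves the counting part of the theorem.

## 5. Listing

Sets $M_1,\dots,M_p$, not necessarily distinct, form a *sunflower with core $K$* if they all contain $K$ and the sets $M_i\setminus K$ are pairwise disjoint.

**Lemma 4** (Erdős–Rado [9]). *Let $p\ge2$. In any list of at least $s!\,p^{s+1}$ sets of size at most $s$, we can find $p$ that form a sunflower, in time polynomial in the size of the list.*

*Proof.* Greedily choose a maximal sublist of pairwise disjoint sets. If it has at least $p$ members, as it does when $s=0$, take $K=\varnothing$. Otherwise some chosen set meets at least $s!\,p^s$ members of the list, so one of its elements lies in at least $(s-1)!\,p^s$ of them. Remove that element from those sets, apply induction, and add it to the core. ∎

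### Conflicts

In the circuit of Lemma 3, replace each input $x_{a,t}$ by

$$
x_{a,t}\prod_u y_{a,u},
$$

where $u$ ranges over the larger neighbours of $t$ and the $y_{a,u}$ are new variables. Every gate now computes a sum of distinct squarefree monomials of degree at most $s=8w$. We identify these monomials with their sets of variables.

For $a\ne b$, say that $x_{a,u}$ and $x_{b,u}$ *conflict*. When listing induced isomorphs, also let $y_{a,u}$ and $x_{b,u}$ conflict whenever $a\ne b$ and $ab\notin E(H)$. Each variable conflicts with at most $2w$ others.

A monomial is *good* if it contains no conflicting pair, and *bad* otherwise. The good monomials of the output gate correspond exactly to the maps we must list. Indeed, the first kind of conflict detects $\varphi(a)=\varphi(b)$. The second detects a non-edge $ab$ sent to an edge, with its ends named so that $\varphi(a)<\varphi(b)$.

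Goodness can be tested in time $O(w)$ with a scratch array indexed by $V(G)$. Write $a$ in cell $u$ for each $x_{a,u}$, watching for collisions. Then inspect cell $u$ for each $y_{a,u}$, and erase the entries.

### Compressing each gate

Put $p=4ws$ and $q=s!\,p^{s+1}=w^{O(w)}$. Define two kinds of expression recursively.

- A *term* is a formal product $MB_1\cdots B_j$ with $j\ge0$, where the *head* $M$ is a good monomial and the $B_i$ are bundles.
- A *bundle* is a formal sum of exactly $p$ terms whose heads are pairwise disjoint.

Heads may equal $1$. Terms refer to their bundles by pointers.

For each gate we compute a list of fewer than $q$ terms with the following property: *their sum, multiplied out, is the gate's polynomial with some bad monomials omitted.*

An input gets one term, and $0$ gets none. At a sum gate, concatenate the two lists. At a product gate, multiply all pairs of terms and discard the products whose head is bad. Only bad monomials are lost, because multiples of bad monomials are bad.

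Then, while the list has at least $q$ terms, use Lemma 4 to find terms $T_1,\dots,T_p$ whose heads form a sunflower, with core $K$. Replace them by the single term

$$
K\cdot\bigl(T_1/K+\dots+T_p/K\bigr).
$$

The expression in parentheses is a bundle, and the sum of the list is unchanged.

No bundle can multiply out to a constant, since that constant would be at least $p$ and all coefficients at a gate are $0$ or $1$. So a term whose expansion is part of a gate's polynomial has at most $s$ bundles, and occupies $O(w)$ words. Each gate takes time $q^{O(1)}$, and the whole compression takes time $w^{O(w)}n$.

### Expanding without dead ends

Apply the following procedure to each term of the output gate.

> **Expand**$(MB_1\cdots B_j)$. If $j=0$, output the map encoded by $M$. Otherwise, for each of the $p$ terms $T$ of $B_1$, form the product $TMB_2\cdots B_j$, and expand it if its head is good.

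By distributivity, this outputs every good monomial exactly once.

Consider a call with $j>0$. At most $2ws=p/2$ variables conflict with a variable of $M$. Each of them lies in at most one of the $p$ heads in $B_1$. Since $M$ and these heads are themselves good, at least $p/2$ of the products pass the test.

Thus every leaf of the recursion produces an output, every other call has at least two children, and at least half of all tests succeed. There are at most $2k$ calls and $4k$ tests, and forming and testing a product costs $O(w)$. The expansion takes time $O(wk)$, which completes the proof of the theorem. ∎

## 6. Two extensions

Neither extension is needed for the theorem.

### Excluded topological minors

Mader [14] proved that for every $h$ there is an integer $c$ such that every graph with $m\ge1$ vertices and at least $cm$ edges contains a subdivision of $K_h$. So if $G$ contains no subdivision of $K_h$, then (E) holds with $c$ in place of $3$.

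In the proof, replace $7$ by $2c+1$, $36$ by $c+4^c+1$, $8w$ by $(2c+2)w$, and $1100$ by a sufficiently large constant depending on $c$. The argument is otherwise unchanged. The theorem therefore holds for these graphs, with constants depending on $h$. In particular, it holds on every proper minor-closed class.

### Subgraphs instead of maps

Each copy of $H$ in $G$ is the image of exactly $|\operatorname{Aut}(H)|$ isomorphs, so for counting we divide by this number. To list copies in $O(w)$ time each, we build a circuit that contains just one isomorph per copy.

Group the components of a vertex set of $H$ by their neighbourhoods, and call the union of each group a *cluster* of that set. The set $V(H)$ is a single cluster. Recurrence (2) remains valid when $A$ is a cluster and $C$ ranges over the clusters of $A\setminus I$. So does the bound on the number of updates: apply its argument to a component of $A$ that meets $I$, whose neighbourhood is $N(A)$.

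A *plan* for a cluster $A$ consists of a vertex $a\in A$ and a plan for each cluster of $A\setminus\{a\}$. There are at most $w!$ plans for $V(H)$. Each isomorph *follows* exactly one of them, obtained by always choosing the vertex with the largest image. Given a plan, use (2) only for its clusters, and only with $I=\{a\}$ for the prescribed $a$. The isomorphs in the resulting circuit are exactly those that follow the plan.

An automorphism that fixes a plan is the identity. To see this, descend through the plan, starting with $A=V(H)$. If the automorphism preserves $A$ and fixes $N(A)$ pointwise, then it fixes the chosen vertex $a$. The clusters of $A\setminus\{a\}$ have distinct neighbourhoods, all contained in $N(A)\cup\{a\}$. Hence it preserves each of these clusters and fixes its neighbourhood pointwise.

It follows that the isomorphs onto a given copy follow the plans of one $\operatorname{Aut}(H)$-orbit, each plan exactly once. Choose one plan from each orbit by brute force, add their circuits, and apply Section 5. This lists the $k$ copies, or induced copies, in time $w^{O(w)}n+O(wk)$.
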